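# Segment Intersection Representations of Toroidal Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scheinerman conjectured, and Chalopin and Gonçalves proved, that every planar graph is the intersection graph of straight-line segments in the plane. Biedl asked whether every simple toroidal graph is likewise the intersection graph of segments on a flat torus. We show that it is. The flat torus can be prescribed, and any two segments meet at most once. The proof does not use the planar theorem, and gives a new proof of it along the way.

## 1 Introduction

In a *segment intersection representation*, each vertex of a graph is a straight-line segment, and two segments meet exactly when their vertices are adjacent. Scheinerman [14] conjectured in 1984 that all planar graphs have one. This was shown first for bipartite graphs [7, 10], triangle-free graphs [2] and 3-colorable graphs [6], and then in general by Chalopin and Gonçalves [3]. A second proof, by Gonçalves, Isenmann and Pennarun [9], constructs L-shaped curves and straightens them with a result of Middendorf and Pfeiffer [12].

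Much less is known beyond the plane. Mohar and Rosenstiehl [13] represented bipartite toroidal graphs by contacts of segments on a flat torus. Cruickshank and Schulze [4] characterized generic contact systems of segments that are invariant under one translation or rotation. Such contact systems have at most $2n$ contacts, whereas a toroidal graph can have $3n$ edges. In her paper on visibility representations, Biedl [1] asked whether every simple toroidal graph has a segment intersection representation on some flat torus. We prove that any flat torus will do.

**Theorem 1.** *Let $G$ be a simple toroidal graph. Then $G$ has a segment intersection representation on every flat torus, in particular on the square one. No segment meets itself, two segments share at most one point, and no three share a point.*

The usual way to draw a toroidal graph is to cut it open, draw a planar graph, and reconnect [1]. For segments, the two sides of the cut would have to agree in both position and slope, and the planar constructions give no such control. We do not cut. We find a layered skeleton that closes up around the torus, place it by solving a linear system, and insert the other vertices by small perturbations.

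Several ingredients come from earlier work. Letting many segments pass through one point and separating them afterwards is an idea of [3, 6]. Gonçalves [8], following an approach of Felsner, used a linear system to turn half the faces of a 3-colorable planar triangulation into triangles and the others into points. The resulting tilings are T-graphs in the sense of Kenyon and Sheffield [11], who also treat the torus. Inserting the neighbors of a vertex as a fan occurs in [3, 9], and reserving private regions for separating triangles occurs in [5, 9]. The new parts are the periodic skeleton and a way of filling its faces that works whatever their shape.

## 2 Background

A *flat torus* is the quotient of $\mathbb R^2$ by a lattice. From now on, a *representation* is a segment intersection representation in which two segments share at most one point and no three share a point.

Every simple toroidal graph is an induced subgraph of a simple triangulation $T$ of the torus. (Add paths through new vertices until all faces are disks, then fill each face with a ring of new vertices and a center.) So it suffices to represent $T$.

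Let $\tilde T$ be the lift of $T$ to the plane. The covering group $\Lambda\cong\mathbb Z^2$ acts on it, written $v\mapsto v+\gamma$. We perform every construction in all translates at once, and we count modulo $\Lambda$. A basis $\lambda,\mu$ of $\Lambda$ will be chosen in Sections 3.1 and 3.2.

Each directed cycle of $T$ has a homotopy class in $\Lambda$, which is primitive if it is non-zero. The intersection of two cycles with classes $\gamma,\gamma'$ has at least $|\det(\gamma,\gamma')|$ components.

A triple of pairwise non-parallel lines is *positive* if their directions can be written as angles $\theta_1<\theta_2<\theta_3<\theta_1+\pi$, and *negative* otherwise. Cyclic shifts preserve the sign, and transpositions reverse it.

Let $H$ be a $\Lambda$-periodic triangulation of the plane. Assign a line $L_v$ to each vertex so that $L_{v+\gamma}=L_v+\varphi(\gamma)$ for a homomorphism $\varphi:\Lambda\to\mathbb R^2$. For each edge $uv$, we require $L_u$ and $L_v$ to cross in a single point $[uv]$. A face has the sign of its three lines, listed in counter-clockwise order of its vertices.

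Group two edges together whenever they lie on a common negative face. Each resulting class, with its vertices and negative faces, is a *cluster*. The lines form a *model* of $H$ if the following hold.

- **(M1)** The lines of each negative face are concurrent. Thus all edges of a cluster have the same point, its *junction*.
- **(M2)** Distinct clusters with a common vertex have distinct junctions.
- **(M3)** Each cluster is a *strip*: a single edge, or a triangulated polygon without inner vertices whose triangles form a path in the dual.
- **(M4)** There are as many negative faces as vertices. With the directions and $\varphi(\lambda)$ held fixed, (M1) determines $\varphi$, and determines the lines up to a common translation.

If $H$ has $n$ vertices, then (M1) is a system of $n$ linear equations in $n+2$ unknowns, namely the offsets of the lines and $\varphi(\mu)$. By (M4) it has full rank.

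By induction on the number of triangles, the directions increase strictly as we go clockwise around a strip of negative faces, by $\pi$ in total. By (M2) and (M3), the lines of a positive face are not concurrent, so they bound a triangle.

Let $u$ run around the neighbors of a vertex $v$, and follow the point $[vu]$ along $L_v$. It moves at each positive face, and it stops once at each cluster containing $v$. We say that $v$ *ends* at a cluster if the motion reverses there, and that $v$ *passes* it otherwise. A model is *good* if every vertex that passes a cluster other than a single edge lies in the first or last triangle of that strip, or in at least three of its triangles.

## 3 Creating Segment Representations

We first outline the construction. We find periodic layers in $\tilde T$ (Section 3.1) and give their vertices directions (Section 3.2). This yields a model of a skeleton (Section 3.3). We extend it to a good model that omits only vertices inside separating triangles (Section 3.4). We then cut the lines down to segments and separate the junctions (Section 3.5). Finally we insert the omitted vertices (Section 3.6).

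### 3.1 Finding Layers

A *layering* consists of a basis $\lambda,\mu$ of $\Lambda$, an integer $k\ge1$, and disjoint induced two-way infinite paths $C_i$ of $\tilde T$, for $i\in\mathbb Z$. The paths run from left to right, $C_{i+1}$ lies above $C_i$, the translation $\lambda$ shifts each path to the right along itself, and $C_{i+k}=C_i+\mu$. We write $q^-$ and $q^+$ for the left and right neighbor of $q$ in its layer, and $<$ for the left-to-right order. We require:

- **(L1)** Every $q\in C_{i+1}$ has a neighbor in $C_i$. Let $F(q)$ be the rightmost one.
- **(L2)** $F(q)<F(q^-)+\lambda$ for all $q$.

By planarity, $F$ is non-decreasing.

**Lemma 1.** *$\tilde T$ has a layering.*

*Proof.* Let $Q$ be the set of homomorphisms $\eta:\Lambda\to\mathbb R$ with $\eta(C)\le |C|$ for every directed cycle $C$ of $T$, and hence for every closed walk. This is a centrally symmetric polygon with $0$ in its interior. Call $C$ *tight* for $\eta$ if equality holds.

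For $\eta$ on the boundary of $Q$, let $v_0$ be a lift of a vertex on a tight cycle, and define the Busemann-type function
$$h(v)=\inf_{\gamma\in\Lambda}\big(\eta(\gamma)+\operatorname{dist}(v_0+\gamma,v)\big)\ \ge\ -\operatorname{dist}(v_0,v).$$
Then $h(v+\gamma)=h(v)+\eta(\gamma)$, and $h$ changes by at most 1 along an edge. It therefore increases by exactly 1 along each edge of each lifted tight cycle.

The corners of $Q$ are integral; compare Schrijver [15]. Indeed, a corner $\eta$ has two tight cycles with independent classes. Their union is connected and its faces are disks, so it contains closed walks of all classes. Along these walks $h$ changes by integers.

We claim that some integral boundary point of $Q$ is non-zero on every non-contractible triangle of $T$. Suppose not. Two triangles meet in a connected set, so their classes have determinant $0$ or $\pm1$. There are thus at most three non-zero triangle classes up to sign, and at most six integral boundary points.

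Let $\eta,\eta'$ be consecutive integral boundary points. They lie on one side of $Q$, so they have a common tight cycle $C$. The triangles on which they vanish give a basis in which $\eta=(a,0)$ and $\eta'=(0,b)$, with $a,b\in\{1,2,3\}$ coprime. Then $C$ has class $(b,a)$ and length $ab\ge3$. It is not a triangle, since it would then have determinant $\pm3$ with another triangle. Hence $\{a,b\}=\{2,3\}$.

So the integral boundary points are alternately twice and three times a primitive vector. By central symmetry there are exactly four of them. But then $T$ has 6-cycles of classes $(b,a)$ and $(b,-a)$, which must share at least 12 vertices. This proves the claim.

Take $\eta$ as in the claim, and a basis with $\eta(\lambda)=0$ and $\eta(\mu)=k\ge1$. Now $h$ is integral and the infimum is attained. Every vertex has a neighbor of smaller height: use the tight cycle for translates of $v_0$, and a minimizing path otherwise. So every vertex starts an infinite descending path.

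In the cylinder $\tilde T/\lambda$, the vertices with $h\le i$ induce a connected subgraph containing the bottom end. Let $C_i$ be the boundary walk of its face at the top end. Each vertex of $C_i$ has a neighbor inside that face, and so has height $i$. A repeated vertex or a chord of $C_i$ would separate another vertex of $C_i$ from the bottom end within this subgraph, which its descending path rules out. Hence $C_i$ is an induced cycle around the cylinder.

A vertex of $C_{i+1}$ lies above $C_i$, so its neighbor of smaller height lies on $C_i$. The lifts of these cycles therefore satisfy (L1). Monotonicity gives $F(q)\le F(q^-)+\lambda$. Equality would give a triangle of class $\lambda$, so (L2) holds. ∎

### 3.2 Choosing Directions

**Lemma 2.** *After adding a multiple of $\lambda$ to $\mu$, there is a real function $\theta$ on the layers with $\theta(v+\lambda)=\theta(v)+\pi$, $\theta(v+\mu)=\theta(v)$, and*
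$$\theta(F(q))<\theta(q)<\theta(q^+)<\theta(F(q))+\pi\qquad\text{for all }q.\tag{1}$$

*Proof.* Put $D(q)=F(q^-)+\lambda$. Both $F$ and $D$ are monotone, commute with $\Lambda$, and move down one layer. Such a map $X$ has a rotation number $\rho(X)$, that of the circle map $v\mapsto X^k(v)+\mu$. If $X^{mk}(v)\ge v-m\mu+x\lambda$ for some $v$, then $\rho(X)\ge x/m$, and likewise for $\le$. By (L2) we have $D(q)\ge F(q)^+$, so $D^2(q)\ge F^2(q)+\lambda$. Hence $\rho(D)\ge\rho(F)+k/2$.

Choose $\mu$ so that $-1\le\rho(F)<0$. We show that $\rho(D)>0$. This is immediate for $k\ge3$.

For $k\le2$ we have $\rho(F)\neq-1$. Otherwise $F^k(v)=v-\mu-\lambda$ for some $v$, which gives a loop or parallel edges in $T$. This settles $k=2$.

For $k=1$ it gives $F(q)>q-\mu-\lambda$ for all $q$, and so $D(q)\ge q-\mu$. Equality would make $q^-$ adjacent to two translates of $q$. Hence $D(q)>q-\mu$ for all $q$, and $\rho(D)>0$.

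Condition (1) says that $\theta$ increases along the *up* arcs $F(q)\to q$, the *right* arcs $q\to q^+$, and the *down* arcs $q\to D(q)$. This is a finite system of strict difference constraints. It is solvable if every non-empty directed walk from a vertex $v$ to $v+x\lambda+y\mu$ has $x>0$.

An up arc, followed by right arcs and a down arc, leads strictly to the right because $D(q)>F(q)$. So does a down arc followed by right arcs and an up arc. Replacing such pieces by right arcs, we may assume that the walk does not go both up and down. If $y=0$, then clearly $x>0$. If $y<0$, monotonicity gives $x\ge|y|\rho(D)>0$. If $y>0$, it gives $x\ge-y\rho(F)>0$. ∎

### 3.3 Placing the Skeleton

The *skeleton* $S$ consists of the layers and a *rung* $pq$ for all $q$ and all $p$ with $F(q^-)\le p\le F(q)$. Every edge of $\tilde T$ between layers is a rung, but not conversely. The faces of $S$ are *up-triangles* $(p,p^+,q)$ and *down-triangles* $(p,q,q^-)$. By (1), each rung satisfies $\theta(p)<\theta(q)<\theta(p)+\pi$. So with directions $\theta$, the up-triangles are positive and the down-triangles are negative.

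**Lemma 3.** *$S$ has a model with directions $\theta$.*

*Proof.* Each cluster consists of a vertex $p$ and its upper neighbors, so (M3) holds. Let $J_p$ denote its junction, and put $e_v=(\cos\theta(v),\sin\theta(v))$. Solving (M1) amounts to choosing points $J_v$ with
$$J_q-J_p=d(pq)\,e_q\qquad\text{for every rung }pq,$$
where $d(pq)$ is real. The line $L_v$ then goes through $J_v$ in direction $e_v$.

For an up-triangle $(p,p^+,q)$, write $J_{p^+}-J_p=c(p)e_q$. Then
$$d(p^+q)=d(pq)-c(p).\tag{2}$$
For a down-triangle $(p,q,q^-)$, let $r$ be the top of the up-triangle on $q^-q$. We have $d(pq)e_q=d(pq^-)e_{q^-}+c(q^-)e_r$, and $e_q$ is a positive combination of $e_{q^-}$ and $e_r$. Hence
$$d(pq^-),\ d(pq),\ c(q^-)\ \text{ are fixed positive multiples of one another.}\tag{3}$$

Put $w=\varphi(\lambda)$. The sequences $c$ and $d$ are *antiperiodic*, meaning that they change sign under $\lambda$. Reading the rungs above $C_i$ from left to right, (2) and (3) form a first-order recurrence for $d$ with positive multipliers. It has exactly one antiperiodic solution. So $c$ on $C_i$ determines $c$ on $C_{i+1}$, linearly and with the same $w$. We call this *propagation*.

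*Existence and uniqueness.* If $w=0$, then the points of $C_i$ form a closed polygon. Let $A_i$ be its signed area. Map each face between $C_i$ and $C_{i+1}$ to the triangle on its three points $J_v$. Up-triangles become flat, and a down-triangle gets signed area $-\frac12d(pq)d(pq^-)\sin(\theta(q)-\theta(q^-))$. Summing gives
$$A_{i+1}-A_i=\sum_{q\in C_{i+1}/\lambda}\kappa_q\,c(q)^2\tag{4}$$
with periodic constants $\kappa_q>0$. A periodic solution has $A_k=A_0$, so $c$ and $d$ vanish and all $J_v$ coincide. There is one down-triangle per vertex, so (M4) follows. By full rank, every $w\in\mathbb R^2$ has a periodic solution, and its values $c$ and $d$ are linear forms in $w$.

*Signs.* We use a variation-diminishing argument. Call an antiperiodic sequence *tame* if it is non-negative on some interval of one period. Suppose that $c$ is tame on $C_i$. Over such an interval, $d$ is non-increasing after its terms are rescaled by positive factors. Hence $d$ is tame and has the following property:

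(†) If a term is zero, then the sequence has constant weak sign on the period starting there.

By (3), $c$ on $C_{i+1}$ is also tame and satisfies (†).

We show that the periodic solution is tame. Start on $C_0$ with any tame $c$ that has the given $w$. By (L2), the tops of consecutive up-triangles differ in direction by less than $\pi$, so such a $c$ exists with at most two non-zero terms per period. Propagate it upward.

For $q\in C_{i+1}$, let $m(q)$ be the sum of $c$ over the up-triangles with top $q$. Then $m$ is tame, and $\sum m(q)e_q=w$ over a period. The vectors $e_q$ of one period lie in a cone of angle less than $\pi$, so $m$ is bounded independently of $i$. Since $c$ on $C_{i+1}$ depends only on $m$, it is bounded too.

The difference between this sequence and the periodic solution is thus bounded and has $w=0$. By (4) it tends to zero. So the periodic $c$ is a limit of tame sequences, and is tame.

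*Distinct junctions.* The clusters containing $q$ have junctions $J_q$ and $J_p$, for the rungs $pq$. So (M2) holds if each $d(pq)$ is non-zero, and $\sum_{p\in I}c(p)\ne0$ for each non-empty interval $I$ of up-triangles with a common top. These are finitely many linear forms in $w$. It suffices to show that none vanishes identically. Note that for $w\neq0$, neither $c$ nor $d$ vanishes along a whole layer.

Suppose that $d(pq)$ vanishes identically. By (†), the sum of $d$ over the period starting at $pq$ is then a linear form on $\mathbb R^2$ with no non-trivial zero. This is impossible. By (3), no $c(p)$ vanishes identically either.

Suppose that $\sum_{p\in I}c(p)$ vanishes identically. Choose $w_0\ne0$ at which the first term is zero. By (†), all its terms are zero at $w_0$. So they are proportional as linear forms, and there are $p_1<p_2$ in $I$ such that $c(p_2)$ is a negative multiple of $c(p_1)$. For $w$ not parallel to $w_0$, tameness forces $c$ to have the weak sign of $c(p_2)$ from $p_2$ to $p_1+\lambda$. Approaching $w_0$ from both sides shows that $c$ vanishes there too at $w_0$. So $c$ vanishes along the whole layer, a contradiction. ∎

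### 3.4 Filling the Cells

**Lemma 4.** *There is a periodic triangulation $H$ with a good model that arises from $\tilde T$ by deleting the vertices inside some triangles, which become negative faces, and adding a dummy vertex inside some faces.*

We call the deleted vertices *hidden*. Before the proof we need some definitions.

A *fan on $(a,b)$* is a sequence of triangles $ay_0y_1,\dots,ay_{s-1}y_s$ with $y_0=b$ and $s\ge1$. Its *center* is $a$, and $y_1,\dots,y_{s-1}$ are its *middle* vertices. A *chain on $(a,b)$* is either empty, or a fan on $(a,b)$ followed by a chain on $(y_s,a)$.

A *pocket* is a triangulated disk whose boundary cycle $Z$ has no chord, together with an ordered pair of consecutive vertices of $Z$, its *gate*.

The edges of $\tilde T$ between consecutive layers divide the space between them into *cells*. By (L1), a cell has a path $p,\dots,p'$ at the bottom, and either a vertex $q$ or an edge $q^-q$ at the top.

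- If $p=p'$, the cell is a negative face of $S$. We hide its inner vertices.
- If $p<p'$ and the top is $q$, the cell is a *closed* pocket with gate $(q,p')$.
- If $p<p'$ and the top is $q^-q$, we attach a phantom vertex $\infty$ adjacent to $q^-,q,p'$, so that $q$ becomes an inner vertex. This is an *open* pocket. Its gate is $(p,q^-)$ if $q^-$ is the only neighbor of $p$ in the upper layer of $\tilde T$, and $(q^-,p)$ otherwise.

Each pocket has a *guide*. For a closed pocket this is a new dummy vertex, and for an open pocket it is $q$. We will split pockets repeatedly. An open pocket keeps the names $q^-,q,p'$ of the cell it came from.

The *current triangulation* $H$ is obtained by replacing the inside of each pocket by a star from its guide to $Z$, and omitting $\infty$ and all hidden vertices.

*Proof of Lemma 4.* We maintain a model of $H$ with three invariants.

1. In each pocket, the face at the gate is negative and all other faces are positive. Faces outside pockets are negative.
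2. Each cluster consists of a *root* edge $ab$, a chain on $(a,b)$ on one side of it, and a chain on $(b,a)$ on the other. The face at a gate is a one-triangle fan on that gate, at the end of a chain. There is one exception: if an open pocket has gate $(a,p')$, then its face $ap'q$ counts as a fan on $(q,p')$.
3. Every middle vertex of a fan ends at the cluster of that fan.

Throughout, the face above a layer edge stays positive, and $p'$ is never the first vertex of the gate of an open pocket.

*Initialization.* Start from Lemma 3. Open pockets already have the required star in $S$. In each closed pocket, put the guide through $[qp']$ with direction slightly less than $\theta(q)$. This gives invariant 1. The guide meets the bottom lines close to where $L_q$ does, and it misses $[qp]$, so we still have a model.

If a layer vertex $p$ has neighbors in the next layer of $\tilde T$, root its cluster at the edge to the leftmost one. The gates were chosen so that invariant 2 then holds. A middle vertex lies in only two clusters of $S$, so it ends at both. Invariant 3 follows by continuity.

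*Splitting a pocket.* Take a pocket that has an inner vertex, with gate $(a,b)$ and guide $g$. Order the inner neighbors of $a$ by rotation, starting from the edge $ab$. Put $y_0=b$, and let $y_{t+1}$ be the last inner neighbor of $a$ that is adjacent to $y_t$. Stop at the first $y_s$, $s\ge1$, that has a neighbor in $Z\setminus\{a,b\}$. This happens at the latest at the last inner neighbor of $a$. The path $y_0,\dots,y_s$ is induced. Hide all vertices inside the triangles $ay_{t-1}y_t$.

Let $v_1,\dots,v_r$ be the neighbors of $y_s$ in $Z\setminus\{a,b\}$, in order from $b$ to $a$, and put $v_{r+1}=a$. The edges $y_sv_i$ divide the rest of the pocket into chordless disks $R_0,\dots,R_r$. Here $R_0$ contains the path $y_0,\dots,y_s$, and for $i\ge1$ the disk $R_i$ lies between $y_sv_i$ and $y_sv_{i+1}$. Make $R_i$ a pocket with gate $(y_s,v_{i+1})$ and guide $g_i$.

If the old pocket was open, then $q$ is adjacent to $\infty$, which leaves two cases.

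- If $y_s\ne q$, then $q$ lies inside the disk $R_i$ containing $\infty$. This pocket is open, with $g_i=q$.
- If $y_s=q$, the two disks containing $\infty$ are the phantom triangles, and we discard them. If moreover $b=p'$, and hence $s=1$, we reverse the gate of $R_r$ to $(a,q)$.

All other new pockets are closed.

*The new lines.* Assume that $b$ precedes $a$ counter-clockwise on $Z$; the other case is the mirror image. By invariant 1 we can write $\theta(b)<\theta(g)<\theta(a)<\theta(b)+\pi$. For small $\delta>0$, set
$$\theta(g_i)=\theta(g),\qquad \theta(y_t)=\theta(g)-\delta-(s-t)\delta^2\quad(1\le t\le s).$$
The faces $(y_{t-1},a,y_t)$ and $(y_s,v_{i+1},g_i)$ are then negative. The faces $(y_{t-1},y_t,g_0)$ and $(v_i,y_s,g_i)$ are positive. All other faces inherit their old signs. This gives invariant 1.

In the system (M1), the equation $[ab]\in L_g$ is replaced by
$$[ab]\in L_{y_t}\quad\text{for all }t,\qquad [y_sv_{i+1}]\in L_{g_i}\quad\text{for all guides }g_i.$$
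At $\delta=0$, these equations say that all the lines $L_{y_t}$ and $L_{g_i}$ coincide and pass through $[ab]$. That is the old system with extra copies of $L_g$, so it has full rank. For small $\delta$, the new system therefore satisfies (M4) and has a solution that tends to the old model as $\delta\to0$.

For an open pocket, this may move every line of the model slightly. For a closed pocket, the new equations only define the new lines, and the other lines stay fixed.

*Invariant 2.* The old gate face is replaced by the new fan, followed by the gate face of $R_r$ if that disk is kept. Every other new gate is a root edge with a positive face on its other side. The only departures from this concern the edge $p'q$ of an open pocket.

- A new gate $(q,p')$ starts the second chain at the root $p'q$.
- A new gate $(y_s,p')$ of the open pocket is the stated exception.
- Suppose that the old gate was $(a,p')$. If $y_1\ne q$, then the face $ap'q$ disappears, and the new fan starts a cluster with root $ap'$. If $y_1=q$, then that face stays as a fan on $(q,p')$, and the reversed gate $(a,q)$ continues its chain.

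So invariant 2 holds. No vertex repeats in a cluster, because directions increase strictly around it. This gives (M3).

*Condition (M2).* In the old model, the points $[gv]$ for $v\in Z\setminus\{\infty\}$ are distinct, except that $[ga]=[gb]$. Indeed, any other two of these edges are separated by positive faces both ways around $g$.

As $\delta\to0$, every crossing point tends to an old junction, found by replacing each $y_t$ and $g_i$ by $g$. For an edge between two such vertices, the limit is $[ab]$ for $y_{t-1}y_t$, it is $[gv_{i+1}]$ for $y_sg_i$, and it is $[gv_1]$ for $y_tg_0$. The last case uses $\delta^2\ll\delta$. By (M2) for the old model, we need only separate clusters that have a common vertex and the same limit $[gv]$. There are three kinds.

- The cluster of $v_ig_i$ and that of $y_sv_i$. Their junctions differ because $L_{g_i}$ meets $L_{y_s}$ only at $[y_sv_{i+1}]\neq[y_sv_i]$.
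- The cluster of $bg_0$ and that of $ab$. Their junctions differ because $L_{g_0}$ meets $L_{y_s}$ only at $[y_sv_1]$, and so misses $[ab]$.
- The clusters of the edges $y_tg_0$ for $1\le t\le s$. Their junctions differ because the lines $L_{y_t}$ meet only at $[ab]$.

*Invariant 3.* A new middle vertex has just two stops, $[ab]$ and $[y_tg_0]$, so it ends at both. For an old middle vertex, the stops before and after its fan tend to the old ones, so it still ends there.

*Conclusion.* Each step reduces the number of inner vertices of pockets. Eventually every pocket is a face of $\tilde T$ with a dummy vertex, and $H$ has the stated form.

Let $z$ pass a cluster that has triangles. By invariant 3, $z$ is not a middle vertex. So it lies in the first or last triangle of the strip, or it is the center of a fan. A center lies in all triangles of its fan, and in the triangles just before and after the fan whenever these exist. Hence the model is good. ∎

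### 3.5 From Lines to Segments

Given a model of $H$, let $\sigma_v$ be the shortest segment containing $[vu]$ for all neighbors $u$ of $v$.

**Lemma 5.** *In any model, $\varphi$ maps $\Lambda$ isomorphically onto a lattice, and the triangles of the positive faces tile the plane. Two segments $\sigma_u,\sigma_v$ meet only if $u$ and $v$ lie in a common cluster. Each cluster is passed by exactly one vertex $z$. The segments of its other vertices start at the junction and leave on one side of $L_z$, in the order of the cluster's boundary.*

*Proof.* Go around a cluster. The directions of its vertices are $\theta_1<\dots<\theta_m<\theta_{m+1}=\theta_1+\pi$. Beyond each boundary edge lies a positive face. At the junction, its triangle occupies either the sector from $\theta_j$ to $\theta_{j+1}$ or the opposite sector. The choice switches exactly at the vertices that pass. Since the angles sum to $\pi$, an odd number of vertices pass.

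Let $H$ have $n$ vertices, and hence $3n$ edges and $n$ negative faces. A cluster with $f$ faces has $2f+1$ edges, so there are $n$ clusters. At most $f+1$ of its $f+2$ vertices end there, which gives at most $2n$ ends in total. But each vertex ends at least twice, since its motion along $L_v$ is closed. So each vertex ends exactly twice, and each cluster is passed exactly once. The sectors at a junction therefore fill a half-plane, in order.

The triangles of all positive faces have the same orientation. Hence the forward moves along $L_v$ cover $\sigma_v$ once with triangles on one side, and the backward moves cover it once with triangles on the other side.

Take disjoint copies of all triangles and segments, and glue each side of a triangle to the corresponding part of its segment. An inner point of $\sigma_v$ now has a half-disk on each side, coming either from one triangle or from a cluster that $v$ passes. Each endpoint is identified with an inner point of a passing segment. We thus obtain a connected flat surface with a local isometry to the plane. It is complete, because $\Lambda$ acts cocompactly by isometries. So the map is a covering, and therefore a bijection.

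By (M2), the gluing identifies points of different segments only within a cluster. All claims follow. ∎

Next we separate the segments at one junction.

**Lemma 6.** *Consider a cluster of a good model, passed by $z$. Represent $z$ by a line parallel to $L_z$, and every other vertex by a ray in the direction in which its segment leaves the junction. These can be placed so that they represent the cluster, and so that the three of them belonging to any face bound a triangle that none of them enters.*

*Proof.* A single edge is trivial. Otherwise, let the line of $z$ be the $x$-axis, with all rays pointing upward. Let $u_1,\dots,u_r$ be the neighbors of $z$ in the cluster, from left to right. We can choose freely the height $t_j$ at which the lines of $u_j$ and $u_{j+1}$ cross. Take $t_1<\dots<t_{r-1}<0$, and start each ray at its lowest required crossing. For $j\ge i+2$, the ray $u_j$ lies strictly to the right of $u_i$. This represents the faces at $z$, and their triangles are empty.

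The strip can continue only at $u_1u_2$ and at $u_{r-1}u_r$. Since the model is good, it continues in both directions only if $r\ge4$. If it continues at $u_1u_2$, move $u_1$ so that $t_1$ is small and positive, and again trim the rays to their lowest required crossings. Do the same with $u_r$ if needed. No other crossing arises, because the adjacent height, if there is one, is still negative.

Wherever the strip continues at an edge $uv$, the following now holds. The crossing of $u$ and $v$ is the highest one on both rays, both rays extend below it, and the wedge above it is empty.

Let $uvx$ be the next triangle, named so that the strip continues at $ux$ if it continues at all. The direction of $x$ lies between those of $u$ and $v$. Let $x$ come down inside the wedge, cross $u$ just above the crossing of $u$ and $v$, and stop on $v$ just below it. The new triangle is empty, $x$ enters no earlier triangle, and the same conditions now hold for $ux$. Repeat until the strip is exhausted. ∎

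The last step works equally well if we begin with two full lines $u,v$ and a strip that starts at $uv$.

To use the lemma, we must realize these local pictures at all junctions at once. Call the left-hand side of the concurrency equation of a negative face its *defect*. With the directions fixed, the defects of a strip determine its lines up to translation. Prescribe for every negative face $\varepsilon$ times its defect in Lemma 6. Since the system has full rank, this can be achieved by changing the offsets and $\varphi(\mu)$ by $O(\varepsilon)$.

Near each junction we then see the picture of Lemma 6 scaled by $\varepsilon$, and we end the segments as in that picture. For small $\varepsilon$, segments without a common cluster stay disjoint by Lemma 5 and periodicity. We obtain a periodic representation of $H$ in which every negative face has a small empty triangle. Each of these triangles can be assigned a corner of its own, since each face of a strip has an edge on the boundary of the strip.

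### 3.6 Inserting the Hidden Vertices

**Lemma 7.** *Let $N$ be a plane triangulation with outer face $abc$. Let $\Delta$ be a triangle bounded by lines $L_a,L_b,L_c$, and let $X$ be a finite subset of $\partial\Delta\setminus\{[ab]\}$. There is a compact set $K\subseteq\Delta\setminus X$, with $K\cap\partial\Delta$ finite, such that for every $\varepsilon>0$ the three lines can be completed to a representation of $N$ by segments within distance $\varepsilon$ of $K$.*

We first explain how this fills the small empty triangles of Section 3.5. Treat them one after another, using the assigned corner as $[ab]$. Put into $X$ all other crossing points on the boundary, and all boundary points that lie in earlier sets $K$. The sets $K$ are then disjoint, and each meets only the three segments of its triangle. Lengthen all segments slightly, so that every crossing is interior to both of its segments. For small enough $\varepsilon$, the new segments create exactly the required intersections.

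*Proof.* We use induction on the number of inner vertices of $N$. There is nothing to do if there are none.

Take the $4\times4$ triangular grid on the torus, with its rows as layers. Insert $N$ into an up-triangle, with $ab$ as the gate edge, and run the construction of Lemma 4. After an affine map, the lines of $a,b,c$ bound $\Delta$. All pockets are closed, so filling the copies of $N$ moves no other line. By Lemma 5, applied before and after filling, the triangles of the positive faces inside $N$ tile $\Delta$.

Let $K$ be the union of the segments $\sigma_v$ of the vertices of $H$ inside $N$. Then $K\subseteq\Delta$, the set $K\cap\partial\Delta$ is finite, and the only corner in $K$ is $[ab]$.

Now discard everything outside $N$. Each inner vertex came with one negative face whose other two vertices are older. We can therefore prescribe all defects without moving $L_a,L_b,L_c$. At $[ab]$, use the remark after Lemma 6. At the other junctions in $K$, use Lemma 6 itself; if such a junction lies on a side of $\Delta$, then that side is the passing one. This represents the non-hidden vertices arbitrarily close to $K$.

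Each negative face hides fewer vertices than $N$ has inside. So we can fill the small triangles by induction, as explained above, and then delete the dummy segments.

It remains to avoid $X$. Apply a projective map that rescales the barycentric coordinates of $\Delta$ by generic positive factors. It is defined near $\Delta$, preserves the three lines, and moves the finite set $K\cap\partial\Delta$ off $X$. ∎

### 3.7 Putting It All Together

*Proof of Theorem 1.* Extend $G$ to a simple triangulation $T$ that contains it as an induced subgraph. Lemmas 1–4 give a good model of a triangulation $H$, and Section 3.5 turns it into a periodic representation of $H$. Insert the hidden vertices with Lemma 7, in all translates at once, and delete the dummy segments. The result is a representation of $\tilde T$ in which $\Lambda$ acts by the translations of a lattice.

Apply a linear map that takes this lattice to the lattice of the given flat torus, and project. Since $T$ has no loops, each segment is disjoint from its translates, so its image does not meet itself. Since $T$ has no parallel edges, two images meet at most once. No three meet in a point, because their lifts do not. Deleting the segments of the vertices outside $G$ finishes the proof. ∎

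## 4 Other Surfaces and Drawing Styles

The proof represents the lift of $G$, so it respects the homotopy classes of the cycles in the given embedding. This yields a statement about infinite graphs in the plane.

**Corollary 1.** *Every simple doubly periodic plane graph with finitely many vertex and edge orbits is the intersection graph of a doubly periodic family of segments.*

*Proof.* The quotient by a sufficiently sparse sublattice is a simple toroidal graph. Represent it as above and lift. ∎

Every simple planar graph is an induced subgraph of a plane triangulation, so Lemma 7 also contains the theorem of Chalopin and Gonçalves [3].

Biedl [1] asked as well about other surfaces and about L-shaped curves, and we do not settle those questions. Our proof uses the torus twice: for the integral corners of $Q$ in Lemma 1, and for the two-dimensional choice of $w$ in Lemma 3. Neither has an evident counterpart on the Klein bottle.

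**Question 1.** Does Theorem 1 extend to graphs on the flat Klein bottle?

The repeated perturbations in Section 3.4 also give no useful bound on the coordinates.

**Question 2.** Can the endpoints in Theorem 1 be placed on a toroidal grid of polynomial size?

## References

1. T. Biedl. Visibility representations of toroidal and Klein-bottle graphs. *GD 2022*, LNCS 13764, 404–417. arXiv:2209.00576.
2. N. de Castro, F. J. Cobos, J. C. Dana, A. Márquez, M. Noy. Triangle-free planar graphs as segment intersection graphs. *J. Graph Algorithms Appl.* 6 (2002), 7–26.
3. J. Chalopin, D. Gonçalves. Every planar graph is the intersection graph of segments in the plane. *STOC 2009*, 631–638.
4. J. Cruickshank, B. Schulze. Symmetric contact systems of segments, pseudotriangulations and inductive constructions for corresponding surface graphs. arXiv:2006.10519.
5. S. Felsner, K. Knauer, G. B. Mertzios, T. Ueckerdt. Intersection graphs of L-shapes and segments in the plane. *Discrete Appl. Math.* 206 (2016), 48–55.
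6. H. de Fraysseix, P. Ossona de Mendez. Representations by contact and intersection of segments. *Algorithmica* 47 (2007), 453–463.
7. H. de Fraysseix, P. Ossona de Mendez, J. Pach. Representation of planar graphs by segments. *Intuitive Geometry (Szeged, 1991)*, 109–117.
8. D. Gonçalves. 3-colorable planar graphs have an intersection segment representation using 3 slopes. *WG 2019*, 351–363.
9. D. Gonçalves, L. Isenmann, C. Pennarun. Planar graphs as L-intersection or L-contact graphs. *SODA 2018*. arXiv:1707.08833.
10. I. B.-A. Hartman, I. Newman, R. Ziv. On grid intersection graphs. *Discrete Math.* 87 (1991), 41–52.
11. R. Kenyon, S. Sheffield. Dimers, tilings and trees. *J. Combin. Theory Ser. B* 92 (2004), 295–317.
12. M. Middendorf, F. Pfeiffer. The max clique problem in classes of string-graphs. *Discrete Math.* 108 (1992), 365–372.
13. B. Mohar, P. Rosenstiehl. Tessellation and visibility representations of maps on the torus. *Discrete Comput. Geom.* 19 (1998), 249–263.
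14. E. R. Scheinerman. *Intersection Classes and Multiple Intersection Parameters of Graphs.* PhD thesis, Princeton University, 1984.
15. A. Schrijver. Graphs on the torus and geometry of numbers. *J. Combin. Theory Ser. B* 58 (1993), 147–158.
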